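\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{\bf Rogue waves of the focusing NLS equation\\ on backgrounds without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rogue waves of the focusing nonlinear Schr\"odinger (NLS) equation are constructed on backgrounds that need not be periodic, almost periodic, or finite-gap. Two classes of global solutions are treated. The first consists of the solutions $u$ bounded away from zero whose Lax spectrum reaches beyond the line $\re\lambda=\frac12\sup|\partial_x\log|u||$. The second consists of all solutions that stay locally close to a {\em dn}- or {\em cn}-periodic wave, with arbitrary drift of phase and position. Every such background generates rogue waves of all orders, with a peak at any prescribed point, an exact magnification factor, and algebraic decay in all directions of the $(x,t)$ plane. In place of explicit eigenfunctions, the construction uses a Floquet representation of the Lax pair that requires no periodicity. It is derived from the Beltrami equation and Liouville's theorem.
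\end{abstract}

\section{Introduction}

Large, short-lived waves in fluids and optical fibers are commonly modeled by the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+u_{xx}+2|u|^2u=0.
\end{equation}
It is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\varphi_x=\begin{pmatrix}\lambda&u\\-\bar u&-\lambda\end{pmatrix}\varphi,\qquad
\varphi_t=i\begin{pmatrix}2\lambda^2+|u|^2&u_x+2\lambda u\\ \bar u_x-2\lambda\bar u&-2\lambda^2-|u|^2\end{pmatrix}\varphi .
\end{equation}
The prototype of a {\em rogue wave} is Peregrine's solution \cite{Per}, which triples the amplitude of the wave $e^{2it}$ at one point and returns to that wave as $|x|+|t|\to\infty$.

Chen and Pelinovsky \cite{CP} replaced the constant background by the periodic waves $u=U(x)e^{ict}$, where $U'^2+U^4=cU^2+d_0$. With $k\in(0,1)$ and $k'=\sqrt{1-k^2}$, these waves and their branch points $\lambda_0$ in the right half-plane are
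\begin{align}
U&=\dn(x;k), & c&=2-k^2, & d_0&=-k'^2, & \lambda_0&=\lambda_\pm:=\tfrac12(1\pm k'),\label{dn}\\
U&=k\cn(x;k), & c&=2k^2-1, & d_0&=k^2k'^2, & \lambda_0&=\tfrac12(k\pm ik').\label{cn}
\end{align}
One-fold Darboux transformations gave them rogue waves with magnification factors $2+k'$ for (\ref{dn}) and $2$ for (\ref{cn}).

Later work enlarged both the family of waves and the list of backgrounds. Rogue waves of higher order on elliptic waves were obtained by Feng, Ling and Takahashi \cite{FLT}, by Ling and Sun \cite{LS}, and recently by Shi and Feng \cite{SF}. Chen, Pelinovsky and White treated all periodic standing waves \cite{CPW2} and the double-periodic waves \cite{CPW1}. In each of these papers the background is a special finite-gap solution, and localization is read off from formulas for its eigenfunctions.

Less is known on general backgrounds. Chin, Ashour, Nikoli\'c and Beli\'c \cite{Chin} showed that the peak height produced by Darboux transformations obeys the same addition rule on any background. Bilman and Miller \cite{BM} showed that the rogue wave of infinite order arises on an arbitrary background as a rescaled limit near the peak. Neither result says that the new solution returns to a background at infinity, which is the defining property of a rogue wave.

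The purpose of this paper is to prove this property on backgrounds for which no periodicity and no formula is available. By a {\em background} we mean a smooth solution of (\ref{nls}) on the whole plane $\R^2$ such that each derivative $\partial_x^ju$, $j\ge0$, is bounded. Its {\em Lax spectrum} $\Sigma$ is the set of $\lambda$ for which the first equation in (\ref{lax}) at $t=0$ has no exponential dichotomy on $\R$ \cite{Coppel}. This is the usual spectrum of the Zakharov--Shabat problem in $L^2(\R)$. We write $z=(x,t)$.

We adopt the following definition. A number $\lambda_*$ with $\rho:=\re\lambda_*>0$ is a {\em rogue eigenvalue} of the background $u$ if two conditions hold. First, (\ref{lax}) has a solution $\chi$ at $\lambda=\lambda_*$ such that $|\chi|$ and $1/|\chi|$ are bounded on $\R^2$. Its Darboux transform
\begin{equation}\label{sharp}
u^\sharp=u+4\rho\,\chi_1\bar\chi_2/|\chi|^2
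\end{equation}
is then another background. For the periodic waves in \cite{CP}, $u^\sharp$ is a translate of $u$ up to a phase. Second, for every $n\ge1$ and every $z_0\in\R^2$ there is a smooth solution $u_n$ of (\ref{nls}) such that
\begin{equation}\label{decay}
|u_n-u^{(n)}|\le\frac{C}{1+|x|+|t|},\qquad
u^{(n)}:=\begin{cases}u,&n\text{ even},\\ u^\sharp,&n\text{ odd},\end{cases}
\end{equation}
and
\begin{equation}\label{peak}
|u_n|\le|u|+2n\rho\quad\text{on }\R^2,\qquad\text{with equality at }z_0 .
\end{equation}
Since $|u^\sharp-u|\le2\rho$, we have $u_n\ne u^{(n)}$ for $n\ge2$. The same holds for $n=1$ unless $z_0$ lies in a set that is discrete on each line $t={\rm const}$ (Section \ref{sec-rogue}). By (\ref{peak}), the magnification factor $\sup|u_n|/\sup|u|$ is at most
\begin{equation}\label{magn}
M_n=1+\frac{2n\re\lambda_*}{\sup|u|},
\end{equation}
and it attains or approaches $M_n$ when $|u(z_0)|$ attains or approaches $\sup|u|$.

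The first result has no small parameter.

\begin{theorem}\label{thm1}
Let $u$ be a background with $\inf|u|>0$, and set
$$
a=\tfrac12\sup_{\R^2}\big|\partial_x\log|u|\big|,\qquad s=\sup_{\lambda\in\Sigma}\re\lambda .
$$
If $s>a$, then the supremum $s$ is attained, and every $\lambda_*\in\Sigma$ with $\re\lambda_*=s$ is a rogue eigenvalue of $u$.
\end{theorem}

The hypothesis holds for the {\em dn}-periodic wave of every modulus, where $a=\lambda_-$ and $s=\lambda_+$. The second result also allows $u$ to vanish. For a periodic wave $U$, define
$$
{\rm dist}_r(u)=\sup_{z\in\R^2}\ \inf_{\theta,\xi\in\R}\ \max_{0\le j\le r}\big|\partial_x^ju(z)-e^{i\theta}U^{(j)}(\xi)\big| .
$$
The phase $\theta$ and the position $\xi$ are chosen separately at each point, so that $u$ need not be uniformly close to any single periodic wave.

\begin{theorem}\label{thm2}
Let $U$ and $\lambda_0$ be given by (\ref{dn}) or (\ref{cn}), with any $k\in(0,1)$ and either sign. For every $\delta>0$ there exist $\varepsilon>0$ and $r\in\mathbb N$ such that every background $u$ with ${\rm dist}_r(u)\le\varepsilon$ has a rogue eigenvalue $\lambda_*$ with $|\lambda_*-\lambda_0|<\delta$.
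\end{theorem}

The method is as follows. An off-diagonal entry of the Lax pair defines a complex structure on the $(x,t)$ plane. In the corresponding complex coordinate $\zeta$, the Lax pair becomes $y_{\zeta\zeta}=Sy$ with an entire function $S$. This step is the classical correspondence between flat connections and projective structures \cite{Gun,BFK}. We then show that $S$ does not depend on $\zeta$, that $\zeta$ is bi-Lipschitz, and that $S$ has a simple zero in $\lambda$. This zero takes over the role of the branch point in \cite{CP}.

Section 2 derives the representation of eigenfunctions and locates the zero of $S$. Section 3 constructs the rogue waves, completes the proofs, and gives examples. Section 4 discusses the scope of the results.

\section{Eigenfunctions of the Lax pair}

We say that (\ref{lax}) has {\em Floquet form} on a domain $D\subset\C$ if it has a fundamental matrix
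\begin{equation}\label{floquet}
\Phi(z;\lambda)=P(z;\lambda)\,e^{\zeta(z;\lambda)\Lambda(\lambda)},\qquad
\Lambda=\begin{pmatrix}0&1\\S(\lambda)&0\end{pmatrix},
\end{equation}
where $P$, $\zeta$, $S$ are holomorphic in $\lambda\in D$, and where, uniformly for $\lambda$ in compact subsets of $D$,
\begin{equation}\label{bounds}
\|P^{\pm1}\|\le C,\qquad C^{-1}|z-z'|\le|\zeta(z)-\zeta(z')|\le C|z-z'| .
\end{equation}

\subsection{Reduction to the Beltrami equation}

Let $G:\R^2\to SL(2,\C)$ be smooth and bounded together with all derivatives. The substitution $\varphi=G\psi$ turns (\ref{lax}) into
\begin{equation}\label{conn}
d\psi=\begin{pmatrix}\alpha&\omega\\ \nu&-\alpha\end{pmatrix}\psi ,
\end{equation}
where the one-forms $\alpha,\omega,\nu$ are polynomial in $\lambda$ and have bounded derivatives in $z$. Write $\omega=\omega_1dx+\omega_2dt$. We call (\ref{conn}) {\em elliptic} on a simply connected domain $D$ if $|\im(\bar\omega_1\omega_2)|$ is bounded away from zero on $\R^2$, uniformly on compact subsets of $D$.

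Assume ellipticity. Choose a coordinate $\ell=x+\beta t$ such that $\im\beta$ has the sign of $\im(\bar\omega_1\omega_2)$. Then $\omega$ is a nonzero multiple of $d\ell+\mu\,d\bar\ell$ with $\|\mu\|_\infty<1$. The number $K=(1+\|\mu\|_\infty)/(1-\|\mu\|_\infty)$ is the {\em distortion} of $\omega$ relative to $\ell$. We use three standard facts on the Beltrami equation $\zeta_{\bar\ell}=\mu\zeta_\ell$, that is, on the equation $\omega\wedge d\zeta=0$; see \cite{AB} and \cite[Chapters 3, 5, 15]{AIM}.
\begin{itemize}
\item[(B1)] There is a unique quasiconformal solution $\zeta:\R^2\to\C$ with $\zeta(0,0)=0$ and $\zeta(1,0)=1$. It is a smooth diffeomorphism and depends holomorphically on $\lambda$. It does not depend on $\beta$, and any other normalization changes it by a complex affine map.
\item[(B2)] $|\zeta|\ge C^{-1}|\ell|^{1/K}$ for $|\ell|\ge1$.
\item[(B3)] If $\mu_j\to\mu$ in $C^\infty_{\rm loc}$ and $\sup_j\|\mu_j\|_\infty<1$, then $\zeta_j\to\zeta$ in $C^\infty_{\rm loc}$.
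\end{itemize}
By (B3) and Cauchy's formula, the derivatives of $\zeta$ in $z$ are also holomorphic in $\lambda$. Define functions $J\neq0$, $m$, and $Q$ by
\begin{equation}\label{JmQ}
d\zeta=J\omega,\qquad \alpha+\tfrac12d\log J=-m\omega,\qquad \nu-2m\alpha-m^2\omega-dm=Q\omega .
\end{equation}

\begin{lemma}\label{lem1}
The functions in (\ref{JmQ}) are well defined and holomorphic in $\lambda$. The functions $m$ and $Q$ are bounded on $\R^2$, uniformly on compact subsets of $D$, and they depend continuously on the coefficients of (\ref{conn}) in $C^\infty_{\rm loc}$ within uniformly elliptic families. The substitution $\varphi=P\psi$, with
\begin{equation}\label{P}
P=G\begin{pmatrix}1&0\\m&1\end{pmatrix}\begin{pmatrix}J^{-1/2}&0\\0&J^{1/2}\end{pmatrix},
\end{equation}
turns (\ref{lax}) into
\begin{equation}\label{hill}
d\psi=\begin{pmatrix}0&1\\S&0\end{pmatrix}\psi\,d\zeta,\qquad S=Q/J^2,
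\end{equation}
and for each $\lambda$ the coefficient $S$ is an entire function of $\zeta$.
\end{lemma}

\begin{proof}
Compatibility of (\ref{conn}) gives $d\omega=2\alpha\wedge\omega$. Hence $d(J\omega)=0$ reads $(\alpha+\frac12d\log J)\wedge\omega=0$, which defines $m$. The root $J^{1/2}$ exists because $\R^2\times D$ is simply connected. After the substitution (\ref{P}), the diagonal entries vanish, the upper entry is $d\zeta$, and the lower entry is
$$
\tilde\nu=J^{-1}(\nu-2m\alpha-m^2\omega-dm).
$$
Compatibility now gives $\tilde\nu\wedge d\zeta=0$ and $d\tilde\nu=0$. The first relation defines $Q$ and shows that $\tilde\nu=S\,d\zeta$. The second becomes $dS\wedge d\zeta=0$, which is the Cauchy--Riemann equation in $\zeta$.

The derivatives of $\log J$ do not depend on the normalization of $\zeta$. Their values at any point can therefore be computed at the origin from the translated coefficients. These translates form a precompact family in $C^\infty_{\rm loc}$ when $\lambda$ ranges over a compact set. By (B1) and (B3), all derivatives of $\log J$ of positive order are bounded and depend continuously on the coefficients. Since $|\omega_1|$ is bounded below, the same is true of $m$ and $Q$.
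\end{proof}

\subsection{Floquet form without periodicity}

\begin{proposition}\label{prop1}
Let (\ref{conn}) be elliptic on $D$. Assume that
\begin{itemize}
\item[(i)] for some $\lambda_1\in D$, the distortion of $\omega$ relative to some $\ell$ is less than $3/2$;
\item[(ii)] for some $\lambda_2\in D$, we have $\inf_z|Q(z;\lambda_2)|>0$.
\end{itemize}
Then $S$ is independent of $z$, and (\ref{lax}) has Floquet form on $D$.
\end{proposition}

\begin{proof}
For $\lambda$ near $\lambda_1$ we still have $K<3/2$. The area element of the $\zeta$ plane is $dA=|J|^2|\im(\bar\omega_1\omega_2)|\,dx\,dt$. Since $SJ^2=Q$ is bounded, the integral of $|S|\,dA$ over the image of $\{|\ell|<R\}$ is $O(R^2)$. By (B2),
$$
\int_{|\zeta|<R}|S|\,dA\le CR^{2K},\qquad R\ge1 .
$$
Cauchy's estimates bound the $j$th Taylor coefficient of $S$ by $C_jR^{2K-2-j}$. This tends to zero as $R\to\infty$ for every $j\ge1$, so $S$ is constant in $z$. The difference $S(z;\lambda)-S(0;\lambda)$ is holomorphic in $\lambda$ and vanishes near $\lambda_1$, hence it vanishes on $D$. Now (\ref{hill}) integrates to (\ref{floquet}).

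It remains to bound $J^{\pm1}$. By (ii), $S(\lambda_2)\ne0$, so the zeros of $S$ are isolated. On any small circle in $D$ that avoids them, $J^2=Q/S$ is bounded uniformly in $z$. The maximum principle in $\lambda$ extends this bound to the enclosed disc. Thus the harmonic functions $\log|J(z;\cdot)|$, $z\in\R^2$, are locally uniformly bounded above. By (ii), they are uniformly bounded below at $\lambda_2$. Harnack's inequality then bounds them below on every compact subset of $D$.

Consequently $P^{\pm1}$ are bounded. So are the differential $d\zeta=J\omega$ and its inverse. Since $\zeta$ is a diffeomorphism onto $\C$, this gives (\ref{bounds}).
\end{proof}

\subsection{Nonvanishing backgrounds}

\begin{proposition}\label{prop2}
Let $u$ be a background with $\inf|u|>0$. Then (\ref{lax}) has Floquet form on the half-plane $H=\{\re\lambda>a\}$. If $s>a$, then $s$ is attained, and every $\lambda_*\in\Sigma$ with $\re\lambda_*=s$ is a simple zero of $S$.
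\end{proposition}

\begin{proof}
{\em Step 1: Floquet form.} Take $G=I$ and put $b=u_x/(2u)$. Then
$$
\omega=u\,[\,dx+2i(\lambda+b)\,dt\,],\qquad \im(\bar\omega_1\omega_2)\ge2|u|^2(\re\lambda-a),
$$
so the system is elliptic on $H$. For real $\lambda\to+\infty$, use the coordinate $\ell=x+2i\lambda t$. Then $\mu=-b/(2\lambda+b)$ tends to zero uniformly, together with all its derivatives in $\ell$ and $\bar\ell$. This gives (i).

By (B3), applied to translates, $y:=\frac12\partial_x\log\zeta_x$ and $y_x$ also tend to zero uniformly on $\R^2$. The $dx$ components of (\ref{JmQ}) give $J=\zeta_x/u$, $-um=\lambda-b+y$, and
$$
u^2Q=(\lambda-b)^2-|u|^2-b_x+y_x-y^2 .
$$
Hence (ii) holds for large real $\lambda$, and Proposition \ref{prop1} applies.

{\em Step 2: a Lyapunov exponent.} Let $N$ be the off-diagonal part of the first matrix in (\ref{lax}), and let $\sigma_3={\rm diag}(1,-1)$. For large $|\lambda|$, the substitution $\varphi=(I-\sigma_3N/(2\lambda))\psi$ gives $\psi_x=(\lambda\sigma_3+O(|\lambda|^{-1}))\psi$. By the roughness of exponential dichotomies \cite{Coppel}, $\Sigma$ is closed and satisfies $|\re\lambda|\le C/|\lambda|$ for large $|\lambda|$. Therefore $s>a$ is attained. Fix $\lambda_*\in\Sigma$ with $\re\lambda_*=s$.

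From now on $t=0$. We claim that there are intervals $[x_j,x_j+L_j]$ with $L_j\to\infty$ such that the functions
$$
Z_j(\lambda)=L_j^{-1}\big[\zeta(x_j+L_j,0;\lambda)-\zeta(x_j,0;\lambda)\big]
$$
satisfy $\re(\sqrt S\,Z_j)\to0$ at $\lambda_*$. This is obvious if $S(\lambda_*)=0$. Otherwise, a bounded and boundedly invertible substitution reduces the spectral problem at $\lambda_*$ to $\psi_x=\sqrt S\,\zeta_x\sigma_3\psi$. If the claim failed, the averages of $\re(\sqrt S\,\zeta_x)$ over all sufficiently long intervals would be bounded away from zero. By continuity they would have one sign. This would give an exponential dichotomy, contrary to $\lambda_*\in\Sigma$.

By (\ref{bounds}) and Montel's theorem, we may assume that $Z_j$ converges locally uniformly on $H$ to a holomorphic function $Z$ without zeros. Let $T_j(\lambda)$ be the transfer matrix across the $j$th interval. The functions $\gamma_j=L_j^{-1}\log\|T_j\|$ are subharmonic. Solutions $\varphi=(p,q)^T$ obey
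\begin{equation}\label{energy}
(|\varphi|^2)_x=2\re\lambda\,(|p|^2-|q|^2),\qquad
(|p|^2-|q|^2)_x=2\re\lambda\,|\varphi|^2+4\re(u\bar pq).
\end{equation}
Together with $\det T_j=1$, this gives
\begin{equation}\label{gam}
\max\{0,\re\lambda-\sup|u|\}\le\gamma_j(\lambda)\le\re\lambda,\qquad\re\lambda>0 .
\end{equation}
Let $\gamma$ be the upper semicontinuous regularization of $\limsup\gamma_j$ in the right half-plane. It is subharmonic and satisfies (\ref{gam}). For $w\in\C$ we have
$$
e^{|\re(w\sqrt S)|}\le\|e^{w\Lambda}\|\le C(1+|w|)e^{|\re(w\sqrt S)|}.
$$
It follows from (\ref{floquet}) that
\begin{equation}\label{gamH}
\gamma=|\re(\sqrt S\,Z)|\quad\text{on }H,\qquad\gamma(\lambda_*)=0 .
\end{equation}

{\em Step 3: reflection.} We use the idea of the moving plane method \cite{Serrin}. For $\re\lambda>s$ there is a dichotomy, so $\gamma>0$, and $\gamma$ is harmonic by (\ref{gamH}). In this half-plane $\gamma-(\re\lambda-s)$ is bounded by (\ref{gam}) and has nonnegative boundary values. Hence $\gamma\ge\re\lambda-s$ there. In the strip $0<\re\lambda<s$, consider
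$$
w(\lambda)=\gamma(2s-\bar\lambda)-\gamma(\lambda)-(s-\re\lambda).
$$
This function is bounded and superharmonic. It tends to zero on the line $\re\lambda=s$. It also satisfies $w\ge-\re\lambda$, so its lower limits on the imaginary axis are nonnegative. The Phragm\'en--Lindel\"of principle gives $w\ge0$. In particular,
\begin{equation}\label{reflect}
\gamma(\lambda_*+\tau)-\gamma(\lambda_*-\tau)\ge\tau,\qquad0<\tau<s .
\end{equation}

Let $j\ge0$ be the order of vanishing of $S$ at $\lambda_*$. If $j$ is even, then $\sqrt S\,Z$ is holomorphic near $\lambda_*$ and has zero real part at $\lambda_*$. By (\ref{gamH}), the left side of (\ref{reflect}) is then $O(\tau^2)$. If $j\ge3$, it is $O(\tau^{3/2})$. Both estimates contradict (\ref{reflect}) as $\tau\to0$. Therefore $j=1$.
\end{proof}

\subsection{Backgrounds near the $dn$- and $cn$-periodic waves}

\begin{proposition}\label{prop3}
Let $U$ and $\lambda_0$ be as in Theorem \ref{thm2}, and let $\delta>0$ be small. There exist $\varepsilon>0$ and $r$ such that, for every background with ${\rm dist}_r(u)\le\varepsilon$, the pair (\ref{lax}) has Floquet form on $D=\{|\lambda-\lambda_0|<2\delta\}$, and $S$ has a simple zero with $|\lambda-\lambda_0|<\delta$.
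\end{proposition}

\begin{proof}
{\em Step 1: a frame for the periodic wave.} For $u=U(x)e^{ict}$, the substitution $\varphi=e^{ict\sigma_3/2}\psi$ removes the time dependence from the coefficients of (\ref{lax}). The second equation becomes $\psi_t=\W(x,\lambda)\psi$, where
$$
\W=i\begin{pmatrix}2\lambda^2+U^2-\frac c2&U'+2\lambda U\\U'-2\lambda U&-2\lambda^2-U^2+\frac c2\end{pmatrix},\qquad
\W^2=F(\lambda)I,
$$
and $F(\lambda)=-(2\lambda^2-\frac c2)^2-d_0$. Put $\kappa_0=2\lambda_0^2-\frac c2$. Then $\kappa_0=\pm k'$ for (\ref{dn}) and $\kappa_0=\pm ikk'$ for (\ref{cn}). Thus $F(\lambda_0)=0$ and $F'(\lambda_0)=-8\lambda_0\kappa_0\ne0$. The matrix $\W_0:=\W(0,\lambda_0)$ is nilpotent, and it is nonzero because its upper right entry is $2i\lambda_0U(0)$.

Let $\Psi(x;\lambda)$ solve the first equation with $\Psi(0)=I$, and let $L$ be the period of $U$. Compatibility gives $\W(x)=\Psi(x)\W(0)\Psi(x)^{-1}$. Hence the monodromy matrix $M=\Psi(L)$ commutes with $\W(0)$, and $M=A(\lambda)I+B(\lambda)\W(0,\lambda)$ with $A,B$ holomorphic near $\lambda_0$. Since $\det M=1$,
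$$
M(\lambda_0)=\pm(I+Lh\W_0)\qquad\text{for some }h\in\C .
$$
To find $h$, multiply the identity $M^{-1}\partial_\lambda M=\int_0^L\Psi^{-1}\sigma_3\Psi\,dx$ by $\W_0$ and take the trace at $\lambda_0$. On the left, use $\W_0^2=0$ and $\tr(\W\partial_\lambda\W)=F'$. The result is $LhF'(\lambda_0)=2\int_0^L\W_{11}\,dx$. With $\langle\cdot\rangle$ denoting the mean over a period,
$$
h=-\frac{i(\kappa_0+\langle U^2\rangle)}{4\lambda_0\kappa_0}.
$$
For (\ref{dn}), the identity $\dn(x+L/2)=k'/\dn(x)$ gives $2\langle\dn^2\rangle=\langle\dn^2+k'^2\dn^{-2}\rangle>2k'$, so that $\im h\ne0$. For (\ref{cn}), substitution gives $\im h=-\frac k2\langle\sn^2\rangle\ne0$. Nondegeneracy conditions of this kind for periodic waves were studied in \cite{CPW2,LS}.

Choose $C_0\in SL(2,\C)$ with $C_0^{-1}\W_0C_0=E_{12}:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and set
$$
G_0(x)=\Psi(x;\lambda_0)\,C_0\,e^{-hxE_{12}} .
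$$
Then $G_0(x+L)=\pm G_0(x)$. In the frame $G=e^{ict\sigma_3/2}G_0(x)$, the coefficients of (\ref{conn}) are periodic in $x$ and independent of $t$, and $\omega=h\,dx+dt$ at $\lambda=\lambda_0$. The distortion at $\lambda_0$ relative to $\ell=x+t/h$ is therefore $1$. Take $\delta$ so small that $\bar D$ lies in the right half-plane, contains no other zero of $F$, and lies in a disc on which the system is elliptic.

Up to normalization, $\zeta=t+\int_0^x(\omega_1/\omega_2)\,dx$. Hence $e^{-ict\sigma_3/2}P$ does not depend on $t$, and $\zeta_t\Lambda$ is similar to $\W$. Taking determinants, we obtain for the periodic wave
\begin{equation}\label{QF}
Q\,\omega_2^2=S\,\zeta_t^2=F(\lambda).
\end{equation}

{\em Step 2: a frame for nearby backgrounds.} The points $e^{i\theta}(U(\xi),U'(\xi))$ form a smoothly embedded torus in $\C^2$, which is covered by the $(\theta,\xi)$ plane. If ${\rm dist}_1(u)$ is small, we project $(u,u_x)$ to the nearest point of this torus. Since $\R^2$ is simply connected, the projection lifts to smooth functions $\theta(z)$ and $\xi(z)$, whose derivatives are bounded. Set
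$$
G=e^{i\theta(z)\sigma_3/2}G_0(\xi(z)).
$$
For the periodic wave, this is the frame of Step 1. Adding $2\pi$ to $\theta$ or $L$ to $\xi$ changes at most the sign of $G$ and does not affect (\ref{conn}).

{\em Step 3: compactness.} Let $u^j$ be any backgrounds with ${\rm dist}_j(u^j)\le1/j$, and let $z_j$ be any points. By (\ref{nls}), all derivatives of $u^j$ in $x$ and $t$ of a fixed order are bounded uniformly for large $j$. A subsequence of $u^j(z_j+\cdot)$ therefore converges in $C^\infty_{\rm loc}$. The limit satisfies $u_{xx}+2|u|^2u=cu$, hence $u_t=icu$, and $(u,u_x)$ lies on the torus. So the limit is $U(x+\xi_0)e^{i(ct+\theta_0)}$. Along a further subsequence, the translated coefficients of (\ref{conn}) converge to those of this wave.

Since the points $z_j$ are arbitrary, the systems for $u^j$ are uniformly elliptic on $\R^2\times\bar D$ for large $j$, and their distortion at $\lambda_0$ tends to $1$. The continuity statement of Lemma \ref{lem1} and (\ref{QF}) then give
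$$
\sup_{z\in\R^2}\ \max_{|\lambda-\lambda_0|=\delta}|Q\omega_2^2-F|\to0\qquad\text{as }j\to\infty .
$$
Since the sequence $u^j$ is arbitrary, there are $\varepsilon$ and $r$ for which ${\rm dist}_r(u)\le\varepsilon$ implies ellipticity on $D$, condition (i), and $|Q\omega_2^2-F|\le\frac12|F|$ on the circle $|\lambda-\lambda_0|=\delta$. The last inequality gives (ii), so Proposition \ref{prop1} applies. By Rouch\'e's theorem, $Q\omega_2^2=S\zeta_t^2$ has exactly one zero inside the circle, counted with multiplicity. Since $\zeta_t\ne0$, it is a simple zero of $S$.
\end{proof}

\section{Construction of rogue waves}

\subsection{Darboux transformation}

Let $\varphi_j=(p_j,q_j)^T$ be nonzero solutions of (\ref{lax}) at distinct points $\lambda_1,\dots,\lambda_n$ of the right half-plane. The $n$-fold Darboux transformation \cite{CoP,GLL} gives the solution
\begin{equation}\label{nfold}
u+2\sum_{i,j=1}^np_i\,(\Gamma^{-1})_{ij}\,\bar q_j,\qquad \Gamma_{ij}=\frac{\varphi_i^*\varphi_j}{\bar\lambda_i+\lambda_j}.
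\end{equation}
We need its confluent limit \cite{GLL} in a form that is independent of a basis.

Fix $\lambda_*$ with $\rho=\re\lambda_*>0$, and let $\Oc$ be the ring of holomorphic germs at $\lambda_*$. Let $\mathcal E_n\subset L^2(\R_+;\C^2)$ consist of the products of $e^{-\lambda_*\tau}$ with vector polynomials in $\tau$ of degree less than $n$. The formula
$$
(\mathcal R_nf)(\tau)=\mathop{\rm Res}_{\lambda=\lambda_*}\frac{e^{-\lambda\tau}f(\lambda)}{(\lambda-\lambda_*)^n}
$$
defines an isomorphism from $\Oc^2/(\lambda-\lambda_*)^n\Oc^2$ onto $\mathcal E_n$. For a finite-dimensional space $V\subset L^2(\R_+;\C^2)$ of continuous functions, with an orthonormal basis $\{g_j\}$, put
$$
\Pi(V)=\sum_jg_j(0)g_j(0)^* .
$$
This nonnegative $2\times2$ matrix does not depend on the basis. For $V\subset\mathcal E_n$, it is a linear function of the orthogonal projector onto $V$.

\begin{lemma}\label{lem2}
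Let $\varphi(z;\lambda)$ solve (\ref{lax}), be holomorphic near $\lambda_*$, and be nonzero at $\lambda_*$. Put $V(z)=\mathcal R_n(\Oc\varphi(z;\cdot))$. Then
\begin{equation}\label{un}
u_n=u+2\,\Pi_{12}(V)
\end{equation}
is a smooth solution of (\ref{nls}), and $|u_n-u|\le2n\rho$. If $\varphi(z_0;\lambda)=(e^{i\vartheta},1)^T$ for all $\lambda$, then $u_n(z_0)=u(z_0)+2n\rho e^{i\vartheta}$.
\end{lemma}

The last assertion is the peak-height formula of \cite{Chin}. We include a short proof.

\begin{proof}
The matrix $\Gamma$ is the Gram matrix of the functions $\varphi_je^{-\lambda_j\tau}$. Hence (\ref{nfold}) equals $u+2\Pi_{12}$ of their span. Take $\varphi_j=\varphi(\cdot\,;\lambda_j)$, use divided differences as a basis, and let all $\lambda_j$ tend to $\lambda_*$. The basis converges to the first $n$ Taylor coefficients of $\varphi e^{-\lambda\tau}$. These span $V$, and they are independent because $\varphi(z;\lambda_*)\ne0$. The convergence holds in $C^\infty_{\rm loc}$ with respect to $z$, so (\ref{un}) solves (\ref{nls}).

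The space $V$ is invariant under $d/d\tau$, whose only eigenvalue on $V$ is $-\lambda_*$. Since $|g(0)|^2=-2\re\langle g',g\rangle_{L^2}$, we get $\tr\Pi(V)=2n\rho$. Nonnegativity gives $2|\Pi_{12}|\le\tr\Pi$. At $z_0$, all functions in $V$ take values in the line spanned by $(e^{i\vartheta},1)^T$, so that $\Pi_{12}=n\rho e^{i\vartheta}$.
\end{proof}

\subsection{Rogue waves at a simple zero of $S$}\label{sec-rogue}

Theorems \ref{thm1} and \ref{thm2} follow from Propositions \ref{prop2} and \ref{prop3} together with the next statement.

\begin{proposition}\label{prop4}
Suppose that (\ref{lax}) has Floquet form near $\lambda_*$, where $\re\lambda_*>0$, and that $\lambda_*$ is a simple zero of $S$. Then $\lambda_*$ is a rogue eigenvalue.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $\C^2$. Since $\Lambda(\lambda_*)e_1=0$, the vector $\chi=P(\cdot\,;\lambda_*)e_1$ solves (\ref{lax}), and $|\chi|^{\pm1}$ are bounded. Given $z_0$, write $u(z_0)=|u(z_0)|e^{i\vartheta}$ and apply Lemma \ref{lem2} to
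$$
\varphi(z;\lambda)=\Phi(z;\lambda)g(\lambda),\qquad g=\Phi(z_0;\lambda)^{-1}(e^{i\vartheta},1)^T .
$$
This gives a solution $u_n$ that satisfies (\ref{peak}). It remains to prove (\ref{decay}). Since $u_n-u^{(n)}$ is bounded, we may assume that $|z|$ is large. Note that $(\lambda-\lambda_*)\Oc=S\Oc$.

{\em Step 1: normalization of $g$.} We have
$$
e^{\kappa\Lambda}=\cosh(\kappa\sqrt S)\,I+\frac{\sinh(\kappa\sqrt S)}{\sqrt S}\,\Lambda .
$$
For any $f\in\Oc$, the equation $\tanh(\kappa\sqrt S)/\sqrt S=f$ has the solution $\kappa=f+\frac13f^3S+\dots$ in $\Oc$. If $g_2(\lambda_*)\ne0$, take $f=g_1/g_2$. Then $g$ equals $e^{\kappa\Lambda}e_2$ times a unit of $\Oc$. If $g_2(\lambda_*)=0$, take $f=g_2/(Sg_1)$. Then $g$ equals $e^{\kappa\Lambda}e_1=\Lambda e^{\kappa\Lambda}e_2$ times a unit. Thus, up to a unit,
$$
\varphi=P\Lambda^\epsilon e^{\eta\Lambda}e_2,\qquad\eta=\zeta+\kappa,\qquad\epsilon\in\{0,1\}.
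$$
By (\ref{bounds}), $|\eta|\ge C^{-1}|z|$ on a fixed disc around $\lambda_*$.

{\em Step 2: factorization.} We use the recurrence behind Lambert's continued fraction for $\tanh$. The entire functions
$$
f_j(w)=\sum_{l\ge0}\frac{w^l}{2^l\,l!\,(2j+2l+1)!!},\qquad j\ge-1,
$$
satisfy $f_{-1}=\cosh\sqrt w$, $f_0=\sinh\sqrt w/\sqrt w$, and $f_{j-1}=(2j+1)f_j+wf_{j+1}$. For the vectors $v_j=(\eta f_j(\eta^2S),f_{j-1}(\eta^2S))^T$, this gives
$$
v_0=e^{\eta\Lambda}e_2,\qquad v_j=\eta\,\Lambda_jv_{j+1},\qquad
\Lambda_j=\begin{pmatrix}0&1\\S&(2j+1)/\eta\end{pmatrix}.
$$
Put $Y=\Lambda^\epsilon\Lambda_0\Lambda_1\cdots\Lambda_{n-1-\epsilon}$, a product of $n$ factors. Then $\varphi\in PY\Oc^2$ and $\det Y=(-S)^n$. Hence $PY\Oc^2$ contains $\Oc\varphi+S^n\Oc^2$. Both spaces have codimension $n$ in $\Oc^2$, so they coincide. Therefore
$$
V=\mathcal R_n(PY\Oc^2),\qquad Y=\Lambda^n+O(|z|^{-1}),
$$
where the error estimate is uniform on the disc.

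Consider multiplication by $PY$ and by $P\Lambda^n$ on the finite-dimensional space $\Oc^2/S^n\Oc^2$. Both operators have rank $n$. By Cauchy's estimates and (\ref{bounds}), they differ by $O(|z|^{-1})$, and the nonzero singular values of the second are bounded below uniformly in $z$. The orthogonal projectors onto $V$ and onto $V_\infty=\mathcal R_n(P\Lambda^n\Oc^2)$ thus differ by $O(|z|^{-1})$. Consequently,
\begin{equation}\label{limit}
u_n=u+2\,\Pi_{12}(V_\infty)+O(|z|^{-1}).
\end{equation}

{\em Step 3: the limit.} If $n=2j$, then $\Lambda^n=S^jI$ and $V_\infty=\mathcal E_j$. The matrix $\Pi(\mathcal E_j)$ is scalar, so (\ref{limit}) gives (\ref{decay}) with the background $u$.

If $n=2j+1$, then $P\Lambda^n\Oc^2=S^j(\Oc\chi+S\Oc^2)$. Hence $V_\infty$ is the orthogonal sum of $\mathcal E_j$ and the line spanned by the unit vector
$$
\sqrt{2\rho}\;\mathsf L_j(2\rho\tau)\,e^{-\lambda_*\tau}\chi/|\chi| ,
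$$
where $\mathsf L_j$ is the Laguerre polynomial, with $\mathsf L_j(0)=1$. Thus $\Pi_{12}(V_\infty)=2\rho\chi_1\bar\chi_2/|\chi|^2$, and (\ref{limit}) gives (\ref{decay}) with the background $u^\sharp$.
\end{proof}

Finally, suppose that $u_1=u^\sharp$. By (\ref{sharp}) and (\ref{peak}), we then have $|\chi_1|=|\chi_2|$ and $u\bar\chi_1\chi_2\ge0$ at $z_0$. By (\ref{energy}), any such point is a simple zero of $|\chi_1|^2-|\chi_2|^2$ as a function of $x$. These points form a discrete set on each line $t={\rm const}$, as stated in the Introduction.

\subsection{Examples}

{\em Periodic waves.} For (\ref{dn}), we have $(U'/U)^2=c-U^2-k'^2U^{-2}\le(1-k')^2$, with equality where $U^2=k'$. Hence $a=\lambda_-$, while $s=\lambda_+$ by the known form of the Lax spectrum \cite{DS,CPW2}. Formula (\ref{magn}) gives $M_n=1+n(1\pm k')$ at $\lambda_\pm$ for (\ref{dn}), and $M_n=n+1$ for (\ref{cn}). For $n=1$ we recover the factors $2+k'$ and $2$ of \cite{CP}. By Theorem \ref{thm2}, these values change only slightly on all sufficiently close backgrounds.

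\medskip
{\em A criterion without spectral data.} If $u(\cdot,0)$ is real and positive, then $s\ge\inf_xu(x,0)$. Indeed, for real $\lambda$ the polar angle $\phi$ of a real solution obeys $\phi_x=-u-\lambda\sin2\phi$. It is unbounded when $0<\lambda<\inf_xu(x,0)$. For large $\lambda$, the angle of the unstable line of the dichotomy is bounded. This boundedness persists along any real interval free of $\Sigma$, because the unstable line depends continuously on $\lambda$, uniformly in $x$ \cite{Coppel}. Hence $\Sigma$ meets $[\lambda,\infty)$ for every such small $\lambda$. Theorem \ref{thm1} therefore applies to every background with $\inf|u|>0$ and positive initial data such that
$$
\sup_{\R^2}\big|\partial_x\log|u|\big|<2\inf_xu(x,0).
$$

\medskip
{\em Backgrounds with infinitely many breathers.} Let $u^0$ be one of the waves (\ref{dn}), (\ref{cn}). Take a bounded sequence of distinct points $\lambda_j\notin\Sigma(u^0)$ with $\rho_j=\re\lambda_j>0$ and $\sum\rho_j\le1$. Define
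$$
u^j=u^{j-1}+4\rho_j(N_j)_{12},\qquad N_j=\varphi_j\varphi_j^*/|\varphi_j|^2,
$$
where $\varphi_j$ is a nonzero solution of (\ref{lax}) for $u^{j-1}$ at $\lambda_j$. The Darboux matrix $I-2\rho_jN_j/(\lambda+\bar\lambda_j)$ is bounded and boundedly invertible at all other points of the right half-plane. So there is a dichotomy at each step, and $\varphi_j$ grows exponentially as $x\to\pm\infty$ for all but two choices of its direction. We exclude these two choices. Otherwise the directions are arbitrary, and may for instance be random.

The derivative $\partial_xN_j$ is a polynomial in $N_j$, $\lambda_j$, $u^{j-1}$ and their conjugates. Induction on $l$ gives $\sup|\partial_x^l(u^j-u^{j-1})|\le C_l\rho_j$, where $C_l$ depends only on $u^0$ and $\sup|\lambda_j|$. Hence $u^j$ converges to a background $u$ with ${\rm dist}_r(u)\le C_r'\sum\rho_j$, and Theorem \ref{thm2} applies when $\sum\rho_j$ is small.

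The $j$th step creates the $L^2$ eigenfunction $(-\bar q_j,\bar p_j)^T/|\varphi_j|^2$ at $\lambda_j$. The product of the later Darboux matrices at $\lambda_j$ converges uniformly to a boundedly invertible matrix, since $\sum\rho_j<\infty$. Thus the spectral problem for $u$ has infinitely many $L^2$ eigenvalues. In particular, $u$ is neither periodic, nor finite-gap, nor a finite Darboux transform of such a solution. This construction only serves to show that the class in Theorem \ref{thm2} is large. The theorems do not assume that the background arises in this way.

\section{Further discussion}

We have shown that rogue waves of the focusing NLS equation do not depend on periodicity of the background or on an algebraic spectral curve. The branch point used in \cite{CP} persists as a simple zero of the function $S$. The linearly growing phase of the non-periodic eigenfunction persists as the bi-Lipschitz coordinate $\zeta$. These two objects suffice to produce waves of all orders with the decay (\ref{decay}) and the height (\ref{peak}).

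The hypotheses concern the background for all times, as does the notion of a rogue wave. Periodic waves are modulationally unstable \cite{DS}, so a small perturbation of the initial data need not remain in the neighborhood described by Theorem \ref{thm2}. Such solutions are covered only if they satisfy the hypothesis of Theorem \ref{thm1}. The constants $\varepsilon$ and $r$ come from compactness and are not explicit.

Two questions remain open. The ratio $s/a$ for the {\em dn}-periodic wave tends to $1$ as $k\to1$, but we do not know what happens on a general background with $s\le a$. It is also unclear whether a frame with the ellipticity property exists on backgrounds that have many zeros and are far from periodic waves, such as those observed in integrable turbulence \cite{AZ}.

\begin{thebibliography}{99}

\bibitem{AZ} D.S. Agafontsev and V.E. Zakharov, Integrable turbulence generated from modulational instability of cnoidal waves, Nonlinearity {\bf 29} (2016), 3551--3578.

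\bibitem{AB} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, Ann. of Math. {\bf 72} (1960), 385--404.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, {\em Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BFK} A. Bilal, V.V. Fock, and I.I. Kogan, On the origin of $W$-algebras, Nucl. Phys. B {\bf 359} (1991), 635--672.

\bibitem{BM} D. Bilman and P.D. Miller, Broader universality of rogue waves of infinite order, Physica D {\bf 435} (2022), 133289.

\bibitem{CP} J. Chen and D.E. Pelinovsky, Rogue periodic waves of the focusing NLS equation, arXiv:1711.06579; Proc. R. Soc. A {\bf 474} (2018), 20170814.

\bibitem{CPW1} J. Chen, D.E. Pelinovsky, and R.E. White, Rogue waves on the double-periodic background in the focusing nonlinear Schr\"odinger equation, Phys. Rev. E {\bf 100} (2019), 052219.

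\bibitem{CPW2} J. Chen, D.E. Pelinovsky, and R.E. White, Periodic standing waves in the focusing nonlinear Schr\"odinger equation: rogue waves and modulation instability, Physica D {\bf 405} (2020), 132378.

\bibitem{Chin} S.A. Chin, O.A. Ashour, S.N. Nikoli\'c, and M.R. Beli\'c, Peak-height formula for higher-order breathers of the nonlinear Schr\"odinger equation on non-uniform backgrounds, arXiv:1611.02753.

\bibitem{CoP} A. Contreras and D.E. Pelinovsky, Stability of multi-solitons in the cubic NLS equation, J. Hyperbolic Differ. Equ. {\bf 11} (2014), 329--353.

\bibitem{Coppel} W.A. Coppel, {\em Dichotomies in Stability Theory}, Lecture Notes in Mathematics {\bf 629}, Springer, 1978.

\bibitem{DS} B. Deconinck and B.L. Segal, The stability spectrum for elliptic solutions to the focusing NLS equation, Physica D {\bf 346} (2017), 1--19.

\bibitem{FLT} B.-F. Feng, L. Ling, and D.A. Takahashi, Multi-breather and high-order rogue waves for the nonlinear Schr\"odinger equation on the elliptic function background, Stud. Appl. Math. {\bf 144} (2020), 46--101.

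\bibitem{Gun} R.C. Gunning, Special coordinate coverings of Riemann surfaces, Math. Ann. {\bf 170} (1967), 67--86.

\bibitem{GLL} B. Guo, L. Ling, and Q.P. Liu, Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E {\bf 85} (2012), 026607.

\bibitem{LS} L. Ling and X. Sun, Elliptic-rogue waves and modulational instability in nonlinear soliton equations, arXiv:2307.06696.

\bibitem{Per} D.H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. Ser. B {\bf 25} (1983), 16--43.

\bibitem{Serrin} J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. {\bf 43} (1971), 304--318.

\bibitem{SF} C. Shi and B.-F. Feng, Soliton solutions on elliptic backgrounds via reductions of the KP--Toda hierarchy, arXiv:2612.02722.

\end{thebibliography}

\end{document}
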